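# Packing Fat Objects into an Arbitrary Knapsack: A PTAS and a Tight Approximation Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the geometric knapsack problem, objects with profits are placed without overlap in a region of $\mathbb R^d$ so as to maximize the packed profit. Jansen, Khan, Lira, and Sreenivas (ICALP'22) gave a polynomial-time approximation scheme (PTAS) for axis-parallel hypercubes in a hypercube. Schemes for balls and for certain polygons followed. These results use special properties of the objects and need the knapsack to be a box.

We determine the approximability of the problem for all fat objects in fixed dimension. The knapsack is an arbitrary bounded semi-algebraic set given in the input, such as a polyhedron with holes. The objects need not be convex, rotations may be allowed or forbidden, and the knapsack is never enlarged. We give a PTAS when the objects are scaled copies of $O(\log n)$ convex shapes. More generally, we compute a $(1+\varepsilon)$-approximation in time $2^{O(w)}\cdot\mathrm{poly}$ when the objects form $w$ chains under containment. For arbitrary fat objects we give an $(\frac{e}{e-1}+\varepsilon)$-approximation, whatever the dimension and the fatness constant. This ratio is optimal unless P = NP, already for rotatable rectangles in the plane and for boxes that are almost hypercubes. The dependence on $w$ is optimal under Gap-ETH.

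## 1 Introduction

An instance of the geometric knapsack problem consists of a region $C\subseteq\mathbb R^d$, called the knapsack, and $n$ items, each with a shape and a profit. We want to move a most profitable subset of the items into $C$ so that no two overlap. The dimension $d$ is a constant. Depending on the variant, items may be translated only, or also rotated.

The case of axis-parallel hypercubes in $C=[0,1]^d$ is well understood. Harren [16] gave a $(1+2^{-d}+\varepsilon)$-approximation, and Jansen and Solis-Oba [20] gave a PTAS for $d=2$. Jansen, Khan, Lira, and Sreenivas [19] obtained a PTAS for every $d$, and Buchem, Deuker, and Wiese [5] later reduced the running time to near-linear. The difficult instances are those in which valuable small items sit in narrow gaps between large ones. The solution in [19] is to repack these gaps into a constant number of boxes, which is possible because all facets are flat and parallel.

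Less is known for other shapes. Acharya et al. [3] gave a PTAS for balls, for a class of convex polygons with obtuse angles, and for fat convex items that are much smaller than the knapsack. Chagas, Dell'Arriva, and Miyazawa [6] gave a PTAS for balls in several identical boxes. They also treat further convex shapes and rotations when the boxes may be enlarged (*resource augmentation*). For large items and no augmentation, both papers rely on the large items always leaving a constant fraction of the knapsack empty, for example near its corners. Acharya et al. ask which types of objects admit a PTAS, and what the best ratio is for the others.

Neither approach applies to triangles, to cubes that may be tilted, or to a knapsack of general shape. There may be almost no empty volume, and the position of a large item may matter up to exponentially small distances. Moreover, a knapsack given in the input can have features at every scale, so the cells of a grid are no longer interchangeable.

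### 1.1 Our Contributions

We answer the question of [3] for fat items in general knapsacks. Roughly, an item is fat if it contains a ball comparable to its diameter and its boundary is not too large (Definition 1). Our algorithms work for every bounded semi-algebraic knapsack and every fixed semi-algebraic group of rotations. They are deterministic and use no resource augmentation.

1. **A PTAS for few shapes** (Theorem 9(ii)). Let $w$ be the least number of chains that cover the items, where each item of a chain fits inside the next. We compute a $(1+\varepsilon)$-approximation in time $2^{O(w)}$ times a polynomial.
2. **A constant ratio for all fat items** (Theorem 9(i)). We compute an $(\frac{e}{e-1}+\varepsilon)$-approximation in polynomial time, where $\frac e{e-1}\approx1.582$.
3. **Matching lower bounds** (Theorem 13). No smaller ratio holds for all fatness constants unless P = NP. Under Gap-ETH, $2^{O(w)}$ cannot be replaced by $2^{o(w)}$.

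Scaled copies of a convex or star-shaped body form a single chain. So the first result is a PTAS for packing simplices, ellipsoids, freely rotating cubes, or a mixture of these into any polyhedron. Its special cases include the problems solved for hypercubes in [19] and for balls in [3, 6], and, for $d=1$, the multiple knapsack problem [7].

The second result covers boxes of bounded aspect ratio in every dimension. For general boxes, the best published ratio we know of is $(1+\varepsilon)3^d$ [26]. The third shows an abrupt change: hypercubes admit a PTAS in every knapsack, but for boxes with all sides in $[1,1+\eta]$ the best possible ratio tends to $\frac e{e-1}$ as $d$ grows.

As in [3, 6, 24], we divide the items into well-separated size levels and give each level its own grid. Two new steps make this work in an arbitrary knapsack.

The first is to *let different levels overlap*. Each level is packed as if it were alone in the knapsack, and the levels are linked only by one volume inequality per level. We show that the overlaps can be removed by evicting items of very small total volume. The evicted items may carry most of the profit, so we cannot discard them. We move them into holes made by deleting an $\varepsilon$-fraction of the larger items. This applies at all scales an idea that [16, 19, 20] apply to single large items.

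The second step deals with the few items that are too valuable to delete. We show that polynomially many placements of them suffice, although the knapsack may be exponentially larger than the other items. The proof cuts the rest of the packing into pieces, slides each piece towards an algebraically defined point, and then moves the large items and these points together.

What remains is an assignment problem with bins of constant capacity. We solve it by the LP rounding of Fleischer et al. [15] or by linear grouping [14].

### 1.2 Related Work

Hochbaum and Maass [17] introduced the shifting technique, with packing identical squares into a region as one application. That problem is NP-hard even in simple polygons [2]; see [28] for a recent efficient scheme in polygonal domains. Weighted polygon packing was the subject of the CG:SHOP Challenge 2024 [13]. Deciding whether given pieces fit into a square is $\exists\mathbb R$-complete in many variants [1]. Dell'Arriva, de Oliveira Silva, and Miyazawa [10] recently gave an asymptotic scheme for translational bin packing of non-convex polygons into unit squares. They use containment chains and a boundary condition similar to ours.

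For items that are not fat, see [23] for convex polygons, [21] for rectangles, and [18] for cuboids. Cuboids admit no PTAS even in a cube, unless P = NP [8].

### 1.3 Overview of the Paper

Section 2 fixes the model and states the algebraic tool we use. Section 3 proves a structural theorem and derives the algorithms. Section 4 proves the lower bounds.

## 2 Notations and Preliminaries

We fix integers $d,\alpha\ge1$, an accuracy $\varepsilon$, and a subgroup $\Gamma\subseteq O(d)$ that is semi-algebraic over $\mathbb Q$. Examples are the trivial group, the symmetries of the cube, and $SO(d)$. Constants and degrees of polynomials may depend on these data. "Polynomial" refers to the input length.

Sets are given by Boolean combinations of polynomial inequalities with integer coefficients, in dense encoding. The knapsack $C$ is a bounded set of this kind. Item $i\in[n]$ has an open set $P_i$ of this kind, a rational profit $p(i)>0$, and a rational *size* $s(i)>0$.

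A *placement* of $i$ is a set $MP_i+t$ with $M\in\Gamma$ and $t\in\mathbb R^d$. A *packing* into a region consists of pairwise disjoint placements of distinct items inside that region. We write $\mathrm{OPT}$ for the largest profit of a packing into $C$. We put $\operatorname{vol}(i)=\operatorname{vol}(P_i)$ and extend functions on items additively to sets.

**Definition 1.** Item $i$ is *$\alpha$-fat* if

1. $B(0,s(i)/\alpha)\subseteq P_i\subseteq B(0,s(i))$, where $B$ denotes an open ball, and
2. for all $\delta\in(0,1]$, the points within distance $\delta s(i)$ of $\partial P_i$ have volume at most $\alpha\delta\operatorname{vol}(i)$.

All items are assumed to be $\alpha$-fat. For convex items, the first condition implies the second with a larger constant, since for $\alpha\delta<1$ the points in question lie in $(1+\alpha\delta)\overline{P_i}\setminus(1-\alpha\delta)P_i$. The implication also holds for items defined by a bounded number of polynomials of bounded degree [27].

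Every placement of $i$ contains an axis-parallel cube of side $s(i)/(\alpha d)$ and lies in one of side $2s(i)$. Hence
$$\big(s(i)/(\alpha d)\big)^d\le\operatorname{vol}(i)\le(2s(i))^d.\tag{1}$$
In Section 3, all cubes are axis-parallel and half-open.

We write $i\preceq i'$ if some placement of $i$ lies in $P_{i'}$. This relation is transitive. The *width* $w$ is the least number of $\preceq$-chains that partition the items.

A first-order formula over the reals is *short* if it has polynomial length and a constant number of variables and quantifiers. For example, let $S$ be a set of constantly many items and let a region be given by a short formula. Then "$S$ can be packed into the region" is short. We use the following standard consequences of cylindrical algebraic decomposition.

**Lemma 2** ([9]; see also [4, Chapter 11]). *The following tasks take polynomial time.*

1. *Decide whether a short formula, possibly with constantly many real algebraic parameters, has a solution. If so, find a real algebraic one.*
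2. *Given polynomially many short formulas with free variables $(f,x)$, partition the $(f,x)$-space into polynomially many parts on which all the formulas have constant truth values. Each part $A$ comes with a quantifier-free description and a real algebraic sample point. Every fiber $A_f=\{x:(f,x)\in A\}$ is connected or empty.*

In particular, we can compute $\preceq$, and then find a partition into $w$ chains by bipartite matching.

Our algorithms output exact real algebraic coordinates. These can be made rational if all input polynomials are linear and $\Gamma$ is a finite group of rational matrices. Indeed, once the rotations are fixed, containment and pairwise disjointness are Boolean combinations of linear inequalities in the translations. The signs attained by our solution define a feasible linear system, which we solve over $\mathbb Q$.

## 3 Knapsack

We assume that $1/\varepsilon\ge16$ is an integer. We use the following constants, where powers of two may have negative exponents:

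- $\beta$ is the power of two in $\big(\frac1{6\alpha d},\frac1{3\alpha d}\big]$;
- $\gamma$ is the least power of two with $\gamma\ge4d/\varepsilon$;
- $\lambda=\varepsilon/\big(8(48\alpha^2d^2)^d\big)$;
- $\mu$ is the largest power of two with $\mu\le\lambda/(\alpha d\gamma)$.

### 3.1 Structure of a Nearly Optimal Solution

Sort the items of an optimal packing by non-increasing size. Let $i^*$ be the first one with $p(i^*)\le\varepsilon\,\mathrm{OPT}$. If there is none, the packing has fewer than $1/\varepsilon$ items, and we find an optimum by enumeration and Lemma 2. Otherwise, let $\mathcal L$ be the set of items before $i^*$. We call them *large*, and we have $|\mathcal L|<1/\varepsilon$.

The algorithm tries all choices of $\mathcal L$ and $i^*$, so we treat them as known. We scale the instance so that $s(i^*)=1$. An item outside $\mathcal L$ is *tiny* if its size is at most $\beta/(2n)$, and *ordinary* if its size lies in $(\beta/(2n),1]$. Let $\mathcal T$ be the set of all tiny items. They fit side by side into one cube of side $\beta$.

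**Frames.** A *frame* $f$ consists of placements of the large items and three cubes $\Delta_1,\Delta_2,\Delta_3$ of side $\beta$, all pairwise disjoint and contained in $C$. It is described by constantly many real numbers. Let $D(f)$ be the part of $C$ that the frame leaves uncovered.

Three such cubes fit into the placement of $i^*$. So the optimal packing yields a frame $f^*$ and a packing of a set $\mathcal O^*$ of ordinary items into $D(f^*)$ with
$$p(\mathcal L)+p(\mathcal T)+p(\mathcal O^*)\ge(1-\varepsilon)\mathrm{OPT}.\tag{2}$$

**Levels and cells.** For an *offset* $r\in\{0,\dots,1/\varepsilon-1\}$, define
$$a_1=1,\qquad b_j=\mu^{\,r+(j-1)/\varepsilon},\qquad a_{j+1}=\mu b_j,\qquad\sigma_j=\gamma a_j .$$
An ordinary item has *level* $j$ if its size lies in $(b_j,a_j]$. Items whose size lies in a gap $(a_{j+1},b_j]$ have no level. Let $J$ be the last index with $a_J>\beta/(2n)$.

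A *window* is a cube $W(x)=x+[0,\gamma)^d$. For each $j\le J$, we divide it into cubes of side $\sigma_j$, its *cells of level $j$*. A window has polynomially many cells. By (1), a cell of level $j$ can hold at most $\kappa=(\alpha d\gamma\mu^{-1/\varepsilon})^d$ items of level $j$. By the choice of $\mu$, if item $i$ has level $j$ and cell $Q$ has level $l>j$, then
$$\operatorname{diam}Q\le 2^{-(l-j-1)}\,\lambda s(i)/\alpha.\tag{3}$$
By Definition 1, the cells of level $l$ that meet the boundary of a placement of $i$ therefore have total volume at most
$$2^{-(l-j-1)}\,\lambda\operatorname{vol}(i).\tag{4}$$
Here and below, the cells are taken from a family of disjoint windows.

**Weights.** Volumes need not be rational, so we approximate them. Let $h=\lambda\beta/(2n\alpha d)$. For an ordinary item $i$, let $v_0(i)$ be the total volume of the cubes of the grid $h\mathbb Z^d$ that lie inside $P_i$. Every other point of $P_i$ is within distance $dh\le\lambda s(i)/\alpha$ of $\partial P_i$. The *weight* $v(i)$ is the maximum of $v_0(i')$ over all ordinary $i'\preceq i$. Then
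$$(1-\lambda)\operatorname{vol}(i)\le v(i)\le\operatorname{vol}(i).\tag{5}$$
Weights are monotone under $\preceq$, and $v(i)/h^d$ is a polynomially bounded integer.

**Definition 3.** Fix a region $D$, an offset, and a finite set of disjoint windows. A cell is *inner* if it is contained in $D$. Let $N_j$ be the number of inner cells of level $j$. A *relaxed packing* assigns some ordinary items to cells of their own level, each item to at most one cell, such that:

1. the items assigned to any cell $Q$ can be packed into $Q\cap D$;
2. for every $j\le J$,
$$u_j\sigma_j^d+(1-\lambda)\,v(\mathcal A_{<j})\le N_j\sigma_j^d,\tag{6}$$
where $u_j$ is the number of inner cells of level $j$ that receive items, and $\mathcal A_{<j}$ is the set of assigned items of levels $1,\dots,j-1$.

Items of different levels are not required to avoid each other.

A *scene* consists of a frame $f$, an offset, and polynomially many disjoint windows with rational corners. Its relaxed packings are taken with respect to the region $D(f)\cup\Delta_1$.

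**Theorem 4.** *A list of scenes with the following properties can be computed in polynomial time.*

1. *A relaxed packing of profit $p$ in any of the scenes can be turned, in polynomial time, into a packing into $C$ of profit at least $p(\mathcal L)+p(\mathcal T)+(1-\varepsilon)p$.*
2. *Some scene has a relaxed packing of profit at least $(1-5\varepsilon)p(\mathcal O^*)$.*

Sections 3.1.1 and 3.1.2 convert packings into relaxed packings and back. Section 3.1.3 uses both conversions to find the frame.

#### 3.1.1 Relaxing a Packing

A packing is *aligned* with an offset and a set of windows if each of its items has a level and lies in a cell of that level.

**Lemma 5.** *An aligned packing into $D$ is a relaxed packing.*

*Proof.* Only (6) needs checking. Let $P$ be the placement of an item of level less than $j$. It is covered by cells of level $j$, and each cell that meets $P$ either lies in $P$ or meets $\partial P$. By (4), the cells lying in $P$ have volume at least $(1-\lambda)\operatorname{vol}(P)$. These cells are inner, contain no item of level $j$, and are distinct for distinct $P$. So $(N_j-u_j)\sigma_j^d\ge(1-\lambda)\operatorname{vol}(\mathcal A_{<j})$, and (5) completes the proof. ∎

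A *shift* is a vector $z\in a_J\mathbb Z^d\cap[0,\gamma+2)^d$. Its *lattice windows* are $W(z+(\gamma+2)k)$ for $k\in\mathbb Z^d$. There are polynomially many shifts. The next lemma is the usual shifting argument [17].

**Lemma 6.** *For every packing of ordinary items, there are an offset and a shift such that a subpacking with a $(1-2\varepsilon)$-fraction of the profit is aligned with the lattice windows.*

*Proof.* Each size lies in a gap for exactly one offset. So some offset loses at most an $\varepsilon$-fraction of the profit. Now choose $z$ uniformly at random.

In each coordinate, an item of level $j$ projects into an open interval of length $2a_j$. This interval fits into the projection of a cell whenever its left end lies in a certain closed interval of length $\sigma_j-2a_j$. One period of length $\gamma+2$ contains $\gamma/\sigma_j$ such intervals. Their lengths are multiples of $a_J$ and sum to $\gamma-2$. So each coordinate fails with probability at most $4/(\gamma+2)$, and the item is lost with probability at most $4d/\gamma\le\varepsilon$. ∎

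#### 3.1.2 Repacking a Relaxed Packing

**Lemma 7.** *Consider a relaxed packing of profit $p$ for a region $D$, and a cube $\Delta$ of side $\beta$ disjoint from $D$. Some of its items, of total profit at least $(1-\varepsilon)p$, can be packed into $D\cup\Delta$ so that each lies in a window or in $\Delta$. For a scene and $\Delta=\Delta_2$, this takes polynomial time.*

*Proof.* **Placing the levels.** We process $j=1,\dots,J$ in order, and either *place* or *evict* each assigned item. A cell of level $j$ is *free* if it meets no placed item of an earlier level.

- The items of a non-inner cell $Q$ are packed into $Q\cap D$ if $Q$ is free. Otherwise they are evicted.
- The inner cells of level $j$ are translates of each other. We pack the contents of the $u_j$ used inner cells into distinct free inner cells, as long as any remain. The remaining contents are evicted.

The placed items form a packing into $D$. Nothing is evicted at level 1.

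**Bounding the evicted volume.** Let $X_j$ and $Y_j$ be the volumes of the placed and the evicted items of levels at most $j$, with $X_0=Y_0=0$. We claim that
$$Y_j\le8\lambda X_{j-1}.\tag{7}$$

Suppose a non-inner cell meets a placed item $P$. The cell also contains a point outside $D$, hence outside $P$, so it meets $\partial P$. Summing (4) over all later levels shows that the items evicted from non-inner cells up to level $j$ have volume at most $2\lambda X_{j-1}$.

If nothing is evicted from inner cells up to level $j$, this proves (7). Otherwise, let $l\le j$ be the last level at which that happens, and let $E$ be the volume evicted from inner cells at level $l$. By (4), the non-free cells of level $l$ have volume at most $(1+\lambda)X_{l-1}$. All free inner cells of level $l$ were filled, so (5) and (6) give
$$E\le u_l\sigma_l^d-N_l\sigma_l^d+(1+\lambda)X_{l-1}\le(1+\lambda)X_{l-1}-(1-2\lambda)(X_{l-1}+Y_{l-1}).$$
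Hence $(1-2\lambda)(Y_{l-1}+E)\le3\lambda X_{l-1}$, and so $Y_{l-1}+E\le6\lambda X_{j-1}$. All other evictions up to level $j$ come from non-inner cells. This proves (7).

**Making holes.** Sort the placed items by non-increasing size, and cut the list into blocks of $1/\varepsilon$ items. Delete a least profitable item from every full block. This loses profit at most $\varepsilon p$. A deleted item of size $s$ leaves room for a cube whose side is a power of two and exceeds $s/(2\alpha d)$. We call this cube a *hole*.

Let $H_j$ be the volume of $\Delta$ plus that of all holes left by items of levels at most $j$. We claim that
$$X_j\le\varepsilon^{-1}(12\alpha d)^dH_j.\tag{8}$$
The items counted in $X_j$ form a prefix of the list. The first block has volume at most $\varepsilon^{-1}2^d\le\varepsilon^{-1}(12\alpha d)^d\operatorname{vol}(\Delta)$. Every later block that meets the prefix follows a full block inside the prefix. If the item deleted from that full block has size $s$, then the later block has volume at most $\varepsilon^{-1}(2s)^d$. This is at most $\varepsilon^{-1}(4\alpha d)^d$ times the volume of the hole. Summing over the blocks gives (8).

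**Filling the holes.** Enclose each evicted item of size $s$ in a cube whose side is the power of two in $[2s,4s)$. By (1), (7), (8), and the choice of $\lambda$, the enclosing cubes of levels at most $j$ have total volume at most
$$(4\alpha d)^d\,Y_j\le(4\alpha d)^d\cdot8\lambda\,\varepsilon^{-1}(12\alpha d)^dH_{j-1}=H_{j-1}.\tag{9}$$
An enclosing cube of level $j\ge2$ has side less than $4a_j=4\mu b_{j-1}$. So it is smaller than $\Delta$ and than every hole from an earlier level.

We insert the enclosing cubes level by level, in order of non-increasing side. We maintain a pool of empty cubes. The pool starts with $\Delta$, and the holes of level $j-1$ are added when level $j$ begins. To insert a cube, take a cube from the pool and split it repeatedly into $2^d$ equal parts until one part has the right side. The unused parts return to the pool.

Every cube in the pool is always at least as large as the next cube to be inserted. By (9), the pool is never empty when a cube is needed. So all evicted items are packed.

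Each geometric test above involves one cell and constantly many placements. Lemma 2 thus gives the running time. ∎

#### 3.1.3 Placing the Large Items

A relaxed packing depends on the geometry only through polynomially many yes/no questions per window. This allows us to transfer it from $f^*$ to a frame that we can compute. In this subsection, distances are measured in the maximum norm, and $R=2n(\gamma+2)$.

**Lemma 8.** *In polynomial time one can compute a list of frames $f$, each with a finite set of points $Z(f)$, such that the following holds for one of them. There is a packing of ordinary items into $D(f)\cup\Delta_1$ that has profit at least $(1-3\varepsilon)p(\mathcal O^*)$ and lies within distance $R+\gamma+1$ of $Z(f)$.*

*Proof.* Apply Lemmas 6 and 5 to $\mathcal O^*$, keeping only the windows that contain items. We obtain an offset and a relaxed packing for $D(f^*)$ of profit at least $(1-2\varepsilon)p(\mathcal O^*)$. Its windows $W(x_1),\dots,W(x_m)$ satisfy $m\le n$ and
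$$\|x_k-x_l\|\ge\gamma+2\qquad(k\ne l).\tag{10}$$
The algorithm tries every offset.

**Profiles.** The *profile* of a pair $(f,x)$ is the list of truth values of the following short formulas:

- $W(x)$ meets $C$;
- $x+Q\subseteq D(f)$, for each cell $Q$ of $W(0)$;
- $S$ can be packed into $(x+Q)\cap D(f)$, for each cell $Q$ of $W(0)$ and each set $S$ of at most $\kappa$ items of the level of $Q$.

Suppose that $f$ is a frame, that the windows $W(x_k')$ are disjoint, and that $(f,x_k')$ has the same profile as $(f^*,x_k)$ for every $k$. Then the same assignment of items is a relaxed packing for $D(f)$ and these windows.

Apply Lemma 2 to the profile formulas, and keep the parts on which $W(x)$ meets $C$. Their fibers are bounded. For such a part $A$ with $A_f\neq\emptyset$, let the *anchor* $z_A(f)$ be the lexicographically smallest point in the closure of $A_f$. The relation $z=z_A(f)$ is expressed by a short formula. Let $A^k$ be the part that contains $(f^*,x_k)$.

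**Sliding the windows.** For $k=1,\dots,m$ in turn, we bring $x_k$ within distance $R$ of $z=z_{A^k}(f^*)$. Suppose that $\|x_k-z\|>R$. Consider the $n$ numbers $2(\gamma+2)t$ with $t\in[n]$. For each $l\ne k$, at most one of them differs from $\|x_l-z\|$ by less than $\gamma+2$. So one of them, say $\varrho$, differs from all these distances by at least $\gamma+2$.

The fiber $A^k_{f^*}$ is connected, contains $x_k$, and has $z$ in its closure. It therefore contains a point at distance exactly $\varrho$ from $z$. We replace $x_k$ by that point. This preserves the profile and, by the triangle inequality, also (10).

**Changing the frame.** For all kept parts $A,A'$ and all $o,o'\in\mathbb Z^d\cap[-R,R]^d$, consider the following short formulas in $f$:

- $f$ is a frame;
- $\varphi_{A,o}$: the fiber $A_f$ is nonempty and meets $z_A(f)+o+[0,1)^d$;
- $\psi_{A,o,A',o'}$: both fibers are nonempty and $\|z_A(f)+o-z_{A'}(f)-o'\|\ge\gamma+1$.

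There are polynomially many such formulas. Apply Lemma 2 to them, and output every sample point $f$ that is a frame. Let $Z(f)$ consist of all anchors $z_A(f)$ and one corner of $\Delta_1$.

Let $f$ be the sample point of the part that contains $f^*$. Put $o_k=\lfloor x_k-z_{A^k}(f^*)\rfloor$, rounded coordinatewise. At $f^*$, every $\varphi_{A^k,o_k}$ holds. By (10), so does $\psi_{A^k,o_k,A^l,o_l}$ for all $k\ne l$. Hence these formulas also hold at $f$, and $f$ is a frame.

Choose $x_k'\in A^k_f\cap\big(z_{A^k}(f)+o_k+[0,1)^d\big)$. Then $(f,x_k')$ has the same profile as $(f^*,x_k)$. Also $\|x_k'-x_l'\|\ge\gamma$ for $k\neq l$, so the new windows are disjoint. The relaxed packing therefore transfers to $D(f)$. Lemma 7 with $\Delta=\Delta_1$ turns it into a packing with the claimed profit and location. ∎

*Proof of Theorem 4.* We output one scene for each frame $f$ from Lemma 8, each offset, and each shift. Its windows are the lattice windows that come within distance $R+\gamma+1$ of $Z(f)$. There are polynomially many of them.

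For the first property, apply Lemma 7 with $\Delta=\Delta_2$, put the tiny items into $\Delta_3$, and add the large items. For the second, apply Lemma 6 and then Lemma 5 to the packing from Lemma 8. Every lattice window that contains one of its items belongs to the corresponding scene. ∎

### 3.2 Algorithm

**Theorem 9.** *Fix $d$, $\alpha$, $\Gamma$, and $\varepsilon>0$. Given $\alpha$-fat items and any knapsack, one can deterministically compute*

*(i) a packing of profit at least $(1-1/e-\varepsilon)\mathrm{OPT}$ in polynomial time;*

*(ii) a packing of profit at least $(1-\varepsilon)\mathrm{OPT}$ in time $2^{O(w)}$ times a polynomial.*

By Theorem 4, it suffices to approximate the best relaxed packing of a scene. We reduce this to the following *bin problem*. The input is a set of items of one level, a set of cells of that level (the *bins*), and a budget $V$. A set or multiset of items is *feasible* for a bin $Q$ if it can be packed into the intersection of $Q$ with the region of the scene. All feasible multisets can be listed by Lemma 2. We want to give disjoint feasible sets to the bins, with total weight at most $V$ and maximum profit.

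An instance is *uniform* if, after rescaling, all profits and weights lie in $[1,c]$ and feasible multisets have at most $c$ elements. Here $c$ is a sufficiently large constant. We write $\mathrm{opt}$ for the optimum of a bin problem.

**Lemma 10.** *Suppose that an algorithm obtains profit at least $\rho\cdot\mathrm{opt}$ on uniform bin problems. Then polynomially many calls to it yield a relaxed packing with at least $(1-2\varepsilon)\rho$ times the maximum profit.*

*Proof.* Consider first an arbitrary bin problem. Its weights are within a constant factor of each other by (1) and (5), and feasible multisets have at most $\kappa$ elements. Only the profits can vary widely.

Let $\theta=2\kappa/\varepsilon$. Delete the items whose profit lies in $[\theta^t,\theta^{t+1})$ for some $t$ in a chosen residue class modulo $1/\varepsilon$. We try all classes, and one of them loses at most $\varepsilon\cdot\mathrm{opt}$. The remaining items fall into groups. Profits differ by a factor of at most $\theta^{1/\varepsilon}$ within a group, and by a factor of more than $\theta$ between groups.

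Solve each group separately, with all bins available and for every budget up to $V$ that is a multiple of $h^d$. These instances are uniform. A knapsack dynamic program divides $V$ among the groups and obtains total profit at least $(1-\varepsilon)\rho\cdot\mathrm{opt}$.

A bin may now be used by several groups. In each bin, keep only the items of the group with the highest item profits. If one kept item has profit $p$, then the items dropped from that bin have profit at most $\kappa p(\theta^{-1}+\theta^{-2}+\cdots)\le\varepsilon p$. This leaves profit at least $(1-2\varepsilon)\rho\cdot\mathrm{opt}$.

Now consider a scene. For each level $j$, each $u_j\le N_j$, and each multiple $V_j\le2^dn$ of $h^d$, solve the bin problem with budget $V_j$ whose bins are all non-inner cells and $u_j$ inner cells of level $j$. It does not matter which inner cells we take. It remains to select one pair $(u_j,V_j)$ per level such that
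$$u_j\sigma_j^d+(1-\lambda)\sum_{l<j}V_l\le N_j\sigma_j^d\quad\text{for all }j.$$
Every such selection gives a relaxed packing, and the best relaxed packing defines such a selection. A dynamic program with state $\big(j,\sum_{l<j}V_l\big)$ finds the best selection. ∎

**Lemma 11.** *For a uniform bin problem, profit $(1-1/e-2\varepsilon)\mathrm{opt}$ can be obtained in polynomial time.*

*Proof.* If $\mathrm{opt}<2c^5/\varepsilon^2$, an optimal solution has constantly many items, and enumeration finds it. For the other case, solve the following linear program. It has a variable $y_{Q,S}\ge0$ for each bin $Q$ and each feasible set $S$, including the empty set.
$$\max\sum_{Q,S}p(S)y_{Q,S}\quad\text{s.t.}\quad\sum_Sy_{Q,S}=1\ \ \forall Q,\qquad\sum_{Q}\sum_{S\ni i}y_{Q,S}\le1\ \ \forall i,\qquad\sum_{Q,S}v(S)y_{Q,S}\le V.$$
Let $L\ge\mathrm{opt}$ be its value. As in [15], let each bin independently draw a set $S_Q$ according to $y$, and let $U=\bigcup_QS_Q$. An item with total fractional value $\xi\le1$ lies in $U$ with probability at least $1-e^{-\xi}\ge(1-1/e)\xi$. Hence $\mathbb E\,p(U)\ge(1-1/e)L$.

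Let $T=\sum_Qv(S_Q)$. Then $\mathbb ET\le\min(V,cL)$. Since $v(S_Q)\le c^2$, we also have $\operatorname{Var}T\le c^2\,\mathbb ET\le c^3L$. Keep one copy of each item of $U$, and delete at most $|T-\mathbb ET|+1$ items to meet the budget. With $K=\varepsilon L/c$, the remaining profit is at least
$$\Phi=p(U)-c\Big(1+K+\frac{(T-\mathbb ET)^2}{K}\Big).$$
We have $\mathbb E\Phi\ge(1-1/e-\varepsilon)L-2c^5/\varepsilon\ge(1-1/e-2\varepsilon)\mathrm{opt}$. The expectation of $\Phi$, conditioned on the choices of any set of bins, can be computed exactly. So the method of conditional expectations makes the rounding deterministic. ∎

**Lemma 12.** *For a uniform bin problem, profit $(1-3\varepsilon)\mathrm{opt}$ can be obtained in time $2^{O(w)}$ times a polynomial.*

*Proof.* Split each chain into classes in which profits differ by a factor of at most $1+\varepsilon$. This gives $q=O(w)$ classes. Guess the number $N\geq 1$ of items in an optimal solution, and let $\ell=\lceil\varepsilon N/(2cq)\rceil$.

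List the items of a class $\tau$ as $i_1\preceq i_2\preceq\cdots$. Its $t$-th *block* is $\{i_{(t-1)\ell+1},\dots,i_{t\ell}\}$, and $i_{t\ell}$ is the *representative* of that block. Let $o_1,\dots,o_{n_\tau}$ be the items of the class that the optimal solution uses, in list order. Then $i_k\preceq o_k$ for all $k\le n_\tau$. Select the first
$$m_\tau=\max\big(0,\lfloor(n_\tau-\ell+1)/\ell\rfloor\big)$$
blocks of each class $\tau$. This selection has three properties.

- Its weight is at most $V$, because weights are monotone.
- In each class it has at most $2(\ell-1)$ fewer items than the optimum. The missing items have profit at most $2(\ell-1)qc\le\varepsilon N\le\varepsilon\cdot\mathrm{opt}$. So its profit is at least $(1-2\varepsilon)\mathrm{opt}$.
- The bins can hold $\ell$ copies of every selected representative simultaneously. Indeed, the copies of $i_{t\ell}$ fit into the places of $o_{t\ell},\dots,o_{t\ell+\ell-1}$.

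The number of selected blocks is $m=\sum_\tau m_\tau\le N/\ell\le2cq/\varepsilon=O(w)$. So there are $2^{O(w)}$ possible vectors $(m_\tau)$. We try all those that respect the budget. For each, we assign the copies to bins as follows, and then replace the copies by the items of their blocks.

If $\ell\le c^2/\varepsilon$, we run a dynamic program over the bins that records how many copies of each representative have been used. It has $(\ell+1)^m=2^{O(w)}$ states per bin and finds a complete assignment if there is one.

Otherwise, we write a linear system with a nonnegative variable for each bin and each feasible multiset of representatives. For each bin, its variables sum to 1. For each representative, the number of copies used equals $\ell$. The system is feasible for the correct guess. In a basic solution, at most $m$ bins have more than one positive variable. We leave these bins empty. This loses profit at most $c^2m\le\varepsilon\ell m$, which is at most an $\varepsilon$-fraction of the selected profit. ∎

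*Proof of Theorem 9.* Try all packings with fewer than $1/\varepsilon$ items. Also try every item $i^*$ together with every set $\mathcal L$ of fewer than $1/\varepsilon$ other items of size at least $s(i^*)$. For each choice, compute the scenes of Theorem 4. In each scene, apply Lemma 10 with Lemma 11 or Lemma 12, and convert the result into a packing. Return the best packing found.

By (2) and Theorem 4, its profit is at least $(1-9\varepsilon)\rho\,\mathrm{OPT}$, where $\rho=1-1/e-2\varepsilon$ or $\rho=1-3\varepsilon$, respectively. Rescaling $\varepsilon$ completes the proof. ∎

## 4 Hardness

We use Gap-ETH [11, 22] in its bounded-occurrence form. It asserts that there are constants $k$ and $\delta>0$ with the following property. For 3-CNF formulas with $N$ clauses in which each variable occurs at most $k$ times, no algorithm running in time $2^{o(N)}$ distinguishes satisfiable formulas from those in which at most $(1-\delta)N$ clauses can be satisfied.

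**Theorem 13.** *Let $\eta\in(0,1)$. It is NP-hard to find a packing of profit at least $(1-1/e+\eta)\mathrm{OPT}$, even with unit profits, in each of the following cases.*

*(i) We have $d=2$ and $\Gamma=SO(2)$, the items are rectangles whose aspect ratio is bounded in terms of $\eta$, and the knapsack is a union of polygons.*

*(ii) The dimension is a constant depending on $\eta$, the group $\Gamma$ is trivial, the items are axis-parallel boxes with all sides in $[1,1+\eta]$, and the knapsack is a union of axis-parallel boxes.*

*Moreover, under Gap-ETH there are $\alpha$ and $\varepsilon>0$ such that, for $d=2$ and $\Gamma=SO(2)$, profit $(1-\varepsilon)\mathrm{OPT}$ cannot be obtained in time $2^{o(w)}$ times a polynomial.*

We reduce from *$(q,k)$-coverage*. The input is a universe $U$ and several groups, each consisting of at most $q$ subsets of $U$ of size at most $k$. One set is chosen from each group, and the aim is to cover as many elements as possible. The next lemma is a form of Feige's theorem [12]. We recall the argument because we need the groups and the constant bounds.

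**Lemma 14.** *For every $\eta>0$ there are $q$ and $k$ such that it is NP-hard to distinguish instances of $(q,k)$-coverage with optimum $|U|$ from those with optimum less than $(1-1/e+\eta)|U|$.*

*Proof.* The PCP theorem and parallel repetition [25] give the following for every $\delta>0$. We are given a bipartite graph on $X\cup Y$ of bounded degree that is regular on $Y$, alphabets $\Sigma_X,\Sigma_Y$ of constant size, and maps $\pi_{xy}:\Sigma_X\to\Sigma_Y$ on the edges. A labeling satisfies edge $xy$ if $\pi_{xy}$ maps the label of $x$ to the label of $y$. It is NP-hard to tell whether some labeling satisfies all edges or every labeling satisfies at most a $\delta$-fraction.

Fix an integer $t$. The elements are the tuples $(y,x_1,\dots,x_t,g)$, where $x_1,\dots,x_t$ are neighbors of $y\in Y$ and $g:\Sigma_Y\to[t]$. The group of $x\in X$ has one set for each label $a\in\Sigma_X$. This set contains the tuples in which $x_j=x$ and $g(\pi_{xy}(a))=j$ for some $j$. All groups and sets have constant size, and a labeling that satisfies all edges covers every element.

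In the other case, fix labels on $X$ and take a random element. Two given neighbors $x_j,x_{j'}$ project to the same label with probability at most $\delta$, since otherwise giving each $y$ its most frequent projected label would satisfy more than a $\delta$-fraction of the edges. If all $t$ projections differ, the element is covered with probability $1-(1-1/t)^t$ over $g$. So the covered fraction is at most $1-(1-1/t)^t+t^2\delta$. Choose $t$ large and then $\delta$ small. ∎

*Proof of Theorem 13.* We create one item of unit profit for each element. For each group we build a *gadget*. It is a union of closed *slots*, with one slot for each element $u$ of each set of the group. That slot is the closure of a placement of item $u$. The knapsack consists of all gadgets, translated far apart. We ensure two properties.

(a) Slots of the same set are disjoint. Slots of different sets of a group share an interior point.

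(b) If the closure of a placement of item $u$ lies in a gadget, then it is a slot of $u$.

By (a) and (b), a collection of items fits into a gadget exactly when their elements lie in one set of its group. So the two instances have the same optimum, and Lemma 14 applies.

**Case (i).** Fix pairwise non-parallel rational unit vectors $\nu_1,\dots,\nu_q$. For $a\in[q]$ and $j\in[k]$, consider the strip $\{x:|\langle x,\nu_a\rangle-3j|\le1/2\}$. Choose an integer constant $R_0\ge3k+1$ such that these strips are pairwise disjoint outside $B(0,R_0)$, and put $L=100R_0$.

Choose distinct rationals $t_u\in[1,1.01]$. Item $u$ is a rectangle of length $Lt_u$ and width $1/t_u$. The slot for the $j$-th element of the $a$-th set is centered at $3j\nu_a$ and runs along the corresponding strip. The midlines of two non-parallel strips cross inside $B(0,R_0)$, at a point interior to both slots. This gives (a).

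For (b), let $X$ be the closure of a placement in the gadget, with center $m$ and unit axis vector $\omega$. The gadget lies within distance $0.515L$ of the origin, and $m\pm\frac L2\omega\in X$. Thus $|m|^2\le(0.515^2-0.25)L^2$, so $|m|\le0.124L$. The two ends
$$X^\pm=\{x\in X:\pm\langle x-m,\omega\rangle\ge0.15L\}$$
therefore avoid $B(0,R_0)$. Each end is connected, so it lies in a single slot. Let $S$ be the slot that contains $X^+$.

For $\xi\in[0.16L,0.49L]$, the disk of radius $0.495$ around $m+\xi\omega$ lies in $X^+$. So $m+\xi\omega$ is within distance $0.005$ of the midline of $S$. Signed distance to the midline is affine in $\xi$, so the point $m-0.49L\omega\in X^-$ is within distance $0.03$ of the midline. It thus lies in the strip of $S$, which forces $X^-\subseteq S$. By convexity, $X\subseteq S$. Both rectangles have area $L$, so $X=S$. The length of $S$ identifies the element, which proves (b).

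**Case (ii).** We may assume that $\eta$ is rational. Let $t=\max(2,\lceil\log_2k\rceil)$ and $d=qt+2$. Split the first $qt$ coordinates into $q$ blocks of $t$ coordinates. Choose distinct rationals $t_u\in[0,\eta]$. Item $u$ has side 1 in the first $qt$ coordinates, and sides $1+t_u$ and $1+\eta-t_u$ in the last two.

Give the elements of the $a$-th set distinct sign vectors in $\{+,-\}^t$. The slot of such an element $u$ is the product of

- $[\frac14,\frac54]$ or $[-\frac54,-\frac14]$ in each coordinate of block $a$, according to the sign;
- $[-\frac12,\frac12]$ in each coordinate of the other blocks;
- $[0,1+t_u]\times[0,1+\eta-t_u]$ in the last two coordinates.

Property (a) is immediate. For (b), let $X\times Y$ be the closure of a placement in the gadget, where $X\subset\mathbb R^{qt}$ is a unit cube. No slot projects onto a set containing the origin of $\mathbb R^{qt}$, so $X\ne[-\frac12,\frac12]^{qt}$. Hence, for some coordinate $j$ in some block $a$, the set $X_j=\{x\in X:|x_j|>\frac12\}$ is nonempty. It is connected, and it meets only projections of slots of the $a$-th set. These projections are compact and disjoint, so $X_j$ lies in the projection of a single slot $S$.

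It follows that $X$ agrees with $S$ in each of the first $qt$ coordinates other than $j$. Repeat the argument with a second coordinate $j'$ of block $a$. Since $X_j\cap X_{j'}\neq\emptyset$, it yields the same slot, so $X$ agrees with $S$ in coordinate $j$ too. The points of $X_j$ lie in the projection of no other slot. So $Y$ lies in the rectangle formed by the last two sides of $S$. The sides of both rectangles sum to $2+\eta$, so the rectangles are equal. This proves (b).

**The dependence on $w$.** A formula as in Gap-ETH is an instance of $(2,k)$-coverage. The elements are the clauses, and the two sets of a variable contain the clauses satisfied by its two values. The construction of case (i) produces $N$ items, so $w\le N$. The last claim follows with $\varepsilon=\delta/2$. ∎

## 5 Conclusion

The PTAS for hypercubes does not depend on flat facets, on parallel axes, or on the shape of the knapsack. It is enough that the items are fat and can be covered by few containment chains. Fatness alone gives the ratio $\frac e{e-1}+\varepsilon$, and no better ratio holds for all fatness constants unless P = NP.

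The exponents of our running times depend on $\varepsilon$, $\alpha$, and $d$, and we do not know whether an efficient scheme exists for arbitrary knapsacks. Our lower bounds use complicated knapsacks and do not apply to the unit cube. Finally, the repacking in Lemma 7 needs the boundary of an item to affect only a small volume of smaller items. This fails for long thin items, so our results do not improve the known ratios for boxes of unbounded aspect ratio.
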